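\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf The random shadows of 0/1-polytopes}
\medskip
\centerline{\Large\bf and of Gaussian free fields}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} We ask how many vertices of a fixed polytope remain vertices after a random projection on a plane. If the polytope has $N$ vertices and no three of them form an obtuse angle, we prove that the expected number is at most $2\log_2 N$, with equality only for boxes. This covers all 0/1-polytopes, for which the earlier bound was linear in the dimension, and the convex hull of the planar Gaussian free field on any network. We also find the optimal order $(\log N)^{k-1}$ for $k$-dimensional projections, and show that the maximizer of such a field takes $O((\log N)^2)$ distinct values per unit time under the Ornstein--Uhlenbeck dynamics. All these results come from a sharp inequality for orthant probabilities of positively correlated Gaussian variables.

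\bigskip

\noindent{\slshape\bfseries Keywords.} Random projection, 0/1-polytope, non-obtuse set, Gaussian free field, orthant probability, noise stability.

\bigskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60D05, 60G15, 60E15, 52B12.

}

\bigskip

\section{Introduction}

Let $V$ be a set of $N\ge 2$ points in $\R^d$, and let $G, G_1,G_2,\ldots$ be independent standard Gaussian vectors in $\R^d$. For $k\ge 2$, the {\it $k$-dimensional random shadow} of $V$ is the convex hull of the points
$$
(\la G_1,x\ra,\ldots,\la G_k,x\ra)\in\R^k,\qquad x\in V .
$$
We denote by $S_k(V)$ its number of vertices. When $k\le d$, the shadow is, up to an invertible linear map, the projection of the polytope $\mathrm{conv}(V)$ on a uniformly chosen $k$-dimensional subspace.

Planar shadows have been studied mainly because their size bounds the number of steps of the simplex method with the shadow vertex rule; see Borgwardt~\cite{borgwardt} and Spielman and Teng~\cite{spielman-teng}. A regular polygon has $S_2(V)=N$, so some assumption on $V$ is needed. Ours is that $V$ is {\bf non-obtuse}:
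\begin{equation}
\la y-x,\,z-x\ra\ge 0\qquad\hbox{for all } x,y,z\in V .
\label{nonobtuse}
\end{equation}
Equivalently, $|x-y|^2$ is a metric on $V$. There are two large families of examples.

The first consists of all subsets of $\{0,1\}^d$, for which $|x-y|^2$ is the Hamming distance. Their convex hulls are the 0/1-polytopes of combinatorial optimization.

The second is probabilistic. Any finite centred Gaussian family $(\eta(v))$ can be written as $\eta(v)=\la G,x_v\ra$, and the set $\{x_v\}$ is non-obtuse as soon as $\E[(\eta(u)-\eta(v))^2]$ is a metric. This holds for the Gaussian free field on a finite connected network, pinned at one vertex, since the variance in question is the effective resistance (Lyons and Peres~\cite{lyons-peres}, Chapter~2). It holds in particular for Gaussian random walks indexed by trees, and also for fractional Brownian motion of index at most $\frac12$ observed at finitely many times. In these examples, $S_k(V)$ counts the vertices of the convex hull of the $\R^k$-valued version of the field.

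A few cases are classical. For $N$ independent Gaussian points, $\E S_2\sim(8\pi\log N)^{1/2}$ (R\'enyi and Sulanke~\cite{renyi-sulanke}). For the set of $N$ vectors $(1,\ldots,1,0,\ldots,0)$ in $\{0,1\}^{N-1}$, the shadow is the convex hull of a Gaussian random walk, and
\begin{equation}
\E S_2=2\sum_{j=1}^{N-1}\frac1j
\label{baxter}
\end{equation}
(Baxter~\cite{baxter}; see Kabluchko, Vysotsky and Zaporozhets~\cite{kvz} for $k\ge3$). For the cube, $S_2=2d$. On the other hand, a well chosen shadow of a 0/1-polytope can have exponentially many vertices in $d$ (Kortenkamp et al.~\cite{kortenkamp}).

The closest general result is due to Black and Criado~\cite{black-criado}. Adapting an argument of Kelner and Spielman~\cite{kelner-spielman}, they prove that for every polytope in $\R^d$,
\begin{equation}
\E S_2(V)=O\Big(d^{1/2}\,\frac{\hbox{diameter}}{\hbox{length of the shortest edge}}\Big),
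\label{bc}
\end{equation}
which is $O(d)$ for 0/1-polytopes. The argument divides the perimeter of the shadow by the length of an edge, and loses much when edges of many different lengths occur. In the example (\ref{baxter}), the right-hand side of (\ref{bc}) is of order $N$. For a free field, it depends on the conductances and is not bounded in terms of $N$.

This leaves open the following question, although we have not seen it stated in print: how large can $\E S_2(V)$ be, for a 0/1-polytope with $N$ vertices or for a network with $N$ sites? We obtain the following answer.

\bigskip

\noindent{\bf Corollary \ref{c:main}.} {\it Under $(\ref{nonobtuse})$, we have $\E S_2(V)\le 2\log_2N$. Equality holds if and only if $V$ is the vertex set of a box.}

\bigskip

By a box, we mean a product of mutually orthogonal segments. Danzer and Gr\"unbaum~\cite{danzer-grunbaum} proved that a non-obtuse set in $\R^d$ has at most $2^d$ points. We thus have $2^{\E S_2(V)/2}\le N\le 2^d$, and boxes are extremal on both sides. For networks, (\ref{baxter}) shows that the path is extremal up to an asymptotic factor of at most $1/\log 2$.

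Section \ref{s:results} contains a stronger form of this bound, together with its counterparts for higher-dimensional shadows and for fields evolving in time.

\section{Statement of results}
\label{s:results}

For $x\in V$, let $p_x$ be the probability that $x$ maximizes $y\mapsto\la G,y\ra$ over $V$. The maximizer is almost surely unique, so $\sum_x p_x=1$. Its entropy is
$$
H(V):=\sum_{x\in V}p_x\log_2\frac1{p_x}\,.
$$

\begin{theorem}
\label{t:main}
Under $(\ref{nonobtuse})$, we have $\E S_2(V)\le 2H(V)$. Equality holds if and only if $V$ is the vertex set of a box.
\end{theorem}

\begin{corollary}
\label{c:main}
Under $(\ref{nonobtuse})$, we have $\E S_2(V)\le 2\log_2N$. Equality holds if and only if $V$ is the vertex set of a box.
\end{corollary}

\begin{theorem}
\label{t:k}
For each $k\ge2$, there is a constant $C_k$, depending only on $k$, such that under $(\ref{nonobtuse})$,
$$
\E S_k(V)\le C_k\,(\log N)^{k-1}.
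$$
\end{theorem}

Now let $(G(t),\,t\ge0)$ be the stationary Ornstein--Uhlenbeck process in $\R^d$, with covariance $\ee^{-|t-s|}\,\mathrm{Id}$. Fix an arbitrary function $\mu:V\to\R$, and let $M_t$ be the set of maximizers of
$$
x\mapsto\mu(x)+\la G(t),x\ra,\qquad x\in V.
$$
The sensitivity of the maximizer to this noise is a central theme of Chatterjee's book~\cite{chatterjee}. The next theorem limits it for all non-obtuse fields at once. It applies, for example, to the free field on any network with $N$ sites, with any mean.

\begin{theorem}
\label{t:dyn}
There is a universal constant $C$ such that under $(\ref{nonobtuse})$, for all $\mu$ and all $t\ge0$,
\begin{eqnarray}
\P(M_t\ne M_0)&\le& C\,t^{1/2}\log N,
\label{stab}\\
\E\Big[\#\bigcup_{0\le s\le t}M_s\Big]&\le& C\,\big(1+t\,(\log N)^2\big).
\label{range}
\end{eqnarray}
\end{theorem}

The powers of $\log N$ in Theorems \ref{t:k} and \ref{t:dyn} are optimal, as the cube shows (Remark \ref{r:cube}). Some finer questions are not answered here. The supremum of $\E S_2$ over non-obtuse sets with at most $N$ points is determined exactly only when $N$ is a power of $2$; in general, we place it between $2\lfloor\log_2N\rfloor$ and $2\log_2N$. Within the smaller class of free fields, we do not identify the best constant in Corollary \ref{c:main}, and we do not prove a lower bound matching (\ref{range}).

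The three theorems rest on one inequality. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function, and
$$
\psi(u):=u\log\frac1u,\qquad u\in[0,1],
$$
with $\psi(0):=0$. Let $n_1,\ldots,n_m$ be distinct unit vectors in $\R^d$ such that
\begin{equation}
\rho_{ij}:=\la n_i,n_j\ra\ge0\qquad\hbox{for all } i,j .
\label{pos}
\end{equation}
Let $\pi_i$ be the orthogonal projection on $n_i^\perp$. For $b\in\R^m$, define
\begin{eqnarray*}
F(b)&:=&\P\big(\la n_j,G\ra\le b_j,\ \forall j\big),\\
q_i(b)&:=&\P\big(\la n_j,\pi_iG\ra\le b_j-\rho_{ij}b_i,\ \forall j\ne i\big).
\end{eqnarray*}
Thus $q_i(b)$ is the conditional probability that all the other constraints hold, given that the $i$-th one is an equality.

\begin{proposition}
\label{p:orthant}
Assume $(\ref{pos})$. For every $b\in\R^m$,
\begin{equation}
\sum_{i=1}^m q_i(b)\,\psi(\Phi(b_i))\le\psi(F(b)).
\label{key}
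\end{equation}
If $b=0$ and equality holds, then the vectors $n_i$ for which $q_i(0)>0$ are mutually orthogonal.
\end{proposition}

For orthogonal vectors, (\ref{key}) is an identity. It fails for $m=2$ and $b=0$ whenever $\rho_{12}<0$. At $b=0$, it says that the cone $\{z:\la n_j,z\ra\le0,\ \forall j\}$, of Gaussian measure $p$, has Gaussian surface area at most $(2/\pi)^{1/2}\,p\log_2(1/p)$. Nazarov's bound $O((\log m)^{1/2})$ (see \cite{kos}) is valid for all intersections of $m$ half-spaces, but it has no factor $p$, and so cannot be usefully summed over the cells of a partition.

Proposition \ref{p:orthant} is proved in Section \ref{s:orthant}. The proof starts from the Brownian representation of entropy, as used for functional inequalities by Capitaine, Hsu and Ledoux~\cite{chl} and by Lehec~\cite{lehec}. The new step is to split the entropy production among the faces of the polyhedron, and to compare each share with the case of a half-space. The theorems and the corollary are proved in Section \ref{s:proofs}.

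\section{Proof of Proposition \ref{p:orthant}}
\label{s:orthant}

We first record some properties of $F$. Let $A(b):=\{z\in\R^d:\la n_j,z\ra\le b_j,\ \forall j\}$. By (\ref{pos}), the vector $h:=\sum_jn_j$ satisfies $\la h,n_i\ra\ge1$ for all $i$. Hence $A(b)$ has non-empty interior, and $0<F(b)<1$.

For $j\ne i$, the variable $\la n_j,\pi_iG\ra$ has variance $1-\rho_{ij}^2>0$, so $q_i$ is continuous. Write $b^{i,z}$ for the vector obtained from $b$ by replacing $b_i$ with $z$. Conditioning on $\la n_i,G\ra$ gives
\begin{equation}
F(b)=\int_{-\infty}^{b_i}\varphi(z)\,q_i(b^{i,z})\d z .
\label{slice}
\end{equation}
Therefore $F$ is of class $C^1$, with $\partial_iF(b)=\varphi(b_i)q_i(b)$. Define
$$
v(b):=\sum_{i=1}^m\partial_iF(b)\,n_i .
$$
Differentiating the function $x\mapsto\P(x+G\in A(b))$ at $x=0$, once through $F$ and once through the Gaussian density, we get
\begin{equation}
v(b)=-\E\big[G\,{\bf 1}_{\{G\in A(b)\}}\big].
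\label{bary}
\end{equation}

Fix $b\in\R^m$. Let $(W_t)$ be a standard Brownian motion in $\R^d$, independent of $G$. Let $Y(t)\in\R^m$ have coordinates
$$
Y_i(t):=\frac{b_i-\la n_i,W_t\ra}{(1-t)^{1/2}},\qquad 0\le t<1 .
$$

\begin{lemma}
\label{l:entropy}
We have
$$
\psi(F(b))=\frac12\int_0^1\E\Big[\frac{|v(Y(t))|^2}{F(Y(t))}\Big]\frac{\d t}{1-t}\,.
$$
\end{lemma}

\noindent{\it Proof.} The function $u(t,x):=\P(x+(1-t)^{1/2}G\in A(b))$ is smooth and positive on $[0,1)\times\R^d$, and solves the backward heat equation. So $U_t:=u(t,W_t)=F(Y(t))$ is a continuous martingale with values in $(0,1)$, and
$$
\d U_t=-(1-t)^{-1/2}\,\la v(Y(t)),\d W_t\ra .
$$
We have $\psi''(u)=-1/u$. Apply It\^o's formula up to the time $t\wedge\inf\{s:U_s\le1/\ell\}$, take expectations, and let $\ell\to\infty$. By bounded and monotone convergence,
$$
\psi(F(b))-\E[\psi(U_t)]=\frac12\int_0^t\E\Big[\frac{|v(Y(s))|^2}{F(Y(s))}\Big]\frac{\d s}{1-s}\,,\qquad t<1 .
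$$
As $t\uparrow1$, $U_t$ converges a.s.\ to ${\bf 1}_{\{W_1\in A(b)\}}$. Since $\psi(0)=\psi(1)=0$, we have $\E[\psi(U_t)]\to0$.\hfill$\Box$

\bigskip

Applied to the single vector $n_i$, Lemma \ref{l:entropy} reads
\begin{equation}
\psi(\Phi(b_i))=\frac12\int_0^1\E\Big[\frac{\varphi(Y_i(t))^2}{\Phi(Y_i(t))}\Big]\frac{\d t}{1-t}\,.
\label{onedim}
\end{equation}
The next lemma compares the two integrands. It is the step that uses the sign of the correlations in an essential way.

\begin{lemma}
\label{l:cheb}
For all $y\in\R^m$,
$$
\Delta(y):=\frac{|v(y)|^2}{F(y)}-\sum_{i=1}^mq_i(y)\,\frac{\varphi(y_i)^2}{\Phi(y_i)}\ge0 .
$$
If $\Delta(y)=0$ and $q_i(y)>0$, then $z\mapsto q_i(y^{i,z})$ is constant on $(-\infty,y_i]$.
\end{lemma}

\noindent{\it Proof.} By (\ref{bary}),
$$
\la n_i,v(y)\ra=\int_{-\infty}^{y_i}(-z)\,q_i(y^{i,z})\,\varphi(z)\d z .
$$
The function $z\mapsto-z$ is strictly decreasing. The function $z\mapsto q_i(y^{i,z})$ is continuous, and non-increasing by (\ref{pos}). Apply Chebyshev's correlation inequality to these two functions, under the probability measure $\varphi(z)\d z/\Phi(y_i)$ on $(-\infty,y_i]$. Using (\ref{slice}) and $\int_{-\infty}^{y_i}(-z)\varphi(z)\d z=\varphi(y_i)$, we obtain
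$$
\la n_i,v(y)\ra\ge\frac{\varphi(y_i)}{\Phi(y_i)}\,F(y),
$$
with equality only if the second function is constant. Since $|v|^2=\sum_i\partial_iF\,\la n_i,v\ra$, we have
$$
\Delta(y)=\sum_{i=1}^m\varphi(y_i)\,q_i(y)\Big(\frac{\la n_i,v(y)\ra}{F(y)}-\frac{\varphi(y_i)}{\Phi(y_i)}\Big),
$$
and each term of this sum is non-negative.\hfill$\Box$

\bigskip

\noindent{\it Proof of Proposition \ref{p:orthant}.} For $j\ne i$,
$$
Y_j(t)-\rho_{ij}Y_i(t)=\frac{b_j-\rho_{ij}b_i-\la n_j,\pi_iW_t\ra}{(1-t)^{1/2}}\,.
$$
Consequently,
$$
q_i(Y(t))=\P\Big(\big\la n_j,\,\pi_i(W_t+(1-t)^{1/2}G)\big\ra\le b_j-\rho_{ij}b_i,\ \forall j\ne i\ \Big|\ W_t\Big).
$$
This is a function of $\pi_iW_t$, and so is independent of $Y_i(t)$. Its mean is $q_i(b)$, because $W_t+(1-t)^{1/2}G$ has the law of $G$. Thus
$$
\E\Big[q_i(Y(t))\,\frac{\varphi(Y_i(t))^2}{\Phi(Y_i(t))}\Big]=q_i(b)\,\E\Big[\frac{\varphi(Y_i(t))^2}{\Phi(Y_i(t))}\Big].
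$$
Together with Lemma \ref{l:entropy} and (\ref{onedim}), this gives the identity
\begin{equation}
\psi(F(b))-\sum_{i=1}^mq_i(b)\,\psi(\Phi(b_i))=\frac12\int_0^1\E[\Delta(Y(t))]\,\frac{\d t}{1-t}\,.
\label{deficit}
\end{equation}
Inequality (\ref{key}) now follows from Lemma \ref{l:cheb}.

Suppose that $b=0$ and that (\ref{deficit}) vanishes. Since $\Delta$ is continuous and non-negative, and $Y(t)\to0$ as $t\to0$, we must have $\Delta(0)=0$. Let $i\ne j$ be such that $q_i(0)>0$ and $q_j(0)>0$. For $z\le0$, put
$$
K_z:=\{w\in n_i^\perp:\ \la n_l,w\ra\le-\rho_{il}z,\ \forall l\ne i\}.
$$
These closed convex sets contain $K_0$. By Lemma \ref{l:cheb}, they all have the same Gaussian measure $q_i(0)>0$ in $n_i^\perp$. Hence $K_z=K_0$ for all $z\le0$.

Since $q_j(0)>0$, there is a point $w_0$ with $\la n_j,w_0\ra=0$ and $\la n_l,w_0\ra<0$ for all $l\ne j$. Write $w_0=w+zn_i$ with $w\in n_i^\perp$. Then $z<0$ and $w\in K_z=K_0$. It follows that $-\rho_{ij}z=\la n_j,w\ra\le0$, which forces $\rho_{ij}=0$.\hfill$\Box$

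\bigskip

We shall also need an integrated form of (\ref{key}). Let
\begin{equation}
c_0:=\sup_{s\le1}\frac{\varphi(s)}{\psi(\Phi(s))}\,.
\label{c0}
\end{equation}
The ratio is continuous and tends to $0$ as $s\to-\infty$, so $c_0<\infty$. Its value at $s=0$ shows that $c_0>1$.

\begin{lemma}
\label{l:shift}
Assume $(\ref{pos})$. Let $b,b'\in\R^m$ and $\varepsilon\ge0$ be such that $0\le b'_i-b_i\le\varepsilon$ for all $i$, and $b'_i\le1$ whenever $b'_i\ne b_i$. Then
$$
F(b')\le F(b)^{\exp(-c_0\varepsilon)} .
$$
\end{lemma}

\noindent{\it Proof.} Let $b(s):=b+s(b'-b)$ and $f(s):=F(b(s))$ for $s\in[0,1]$. By (\ref{c0}) and (\ref{key}),
$$
f'(s)=\sum_i(b'_i-b_i)\,\varphi(b_i(s))\,q_i(b(s))\le c_0\varepsilon\,\psi(f(s)).
$$
So the derivative of $\log\log(1/f(s))$ is at least $-c_0\varepsilon$. Integrate over $[0,1]$.\hfill$\Box$

\section{Proofs of the theorems and of Corollary \ref{c:main}}
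\label{s:proofs}

We assume (\ref{nonobtuse}), and fix $\mu:V\to\R$; the shadows correspond to $\mu=0$. Write $X(x):=\mu(x)+\la G,x\ra$. For $x\ne y$ in $V$, let
$$
n_{xy}:=\frac{y-x}{|y-x|},\qquad b_{xy}:=\frac{\mu(x)-\mu(y)}{|y-x|},
$$
so that
\begin{equation}
\frac{X(y)-X(x)}{|y-x|}=\la n_{xy},G\ra-b_{xy}.
\label{slope}
\end{equation}
No three points of $V$ are collinear, by (\ref{nonobtuse}). For fixed $x$, the vectors $(n_{xy},\,y\ne x)$ are therefore distinct, and they satisfy (\ref{pos}). Let $F_x$ be the associated function, and let $p_x$ and $q_{xy}$ be the values of $F_x$ and of $q_y$ at $(b_{xy},\,y\ne x)$.

Then $p_x>0$ is the probability that $x$ maximizes $X$, which agrees with the earlier notation when $\mu=0$. In particular, every point of $V$ is a vertex of $\mathrm{conv}(V)$. The number $q_{xy}$ is the conditional probability that $x$ and $y$ maximize $X$, given $X(x)=X(y)$. Hence $q_{xy}=q_{yx}$.

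Let $g_s:=G_1\cos s+G_2\sin s$. Call $s\in[0,2\pi)$ a {\it switch} if the function $x\mapsto\mu(x)+\la g_s,x\ra$ has more than one maximizer. The following lemma is an instance of Rice's formula. For $\mu=0$, it is the classical expression of the mean size of a shadow through the external angles of the edges (Affentranger and Schneider~\cite{affentranger-schneider}).

\begin{lemma}
\label{l:rice}
For $0\le\theta\le2\pi$, the expected number of switches in $[0,\theta)$ is
$$
\frac{\theta}{2\pi}\sum_{x\in V}\sum_{y\ne x}\ee^{-b_{xy}^2/2}\,q_{xy}.
$$
\end{lemma}

\noindent{\it Proof.} Fix an ordered pair $(x,y)$. We can write $\la n_{xy},g_s\ra=r\cos(s-\alpha)$, where $r$ and $\alpha$ are independent, $\alpha$ is uniform, and $\P(r>a)=\ee^{-a^2/2}$ for $a\ge0$. On the event $\{r>|b_{xy}|\}$, this function crosses the level $b_{xy}$ upwards at exactly one angle $s_{xy}$, which is uniformly distributed. Otherwise it a.s.\ avoids this level.

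The projections of $G_1$ and $G_2$ on $n_{xy}^\perp$ are independent of $(r,\alpha)$. So, given $(r,\alpha)$, the projection of $g_{s_{xy}}$ on $n_{xy}^\perp$ is a standard Gaussian vector of that space. Thus $x$ and $y$ are maximizers at the angle $s_{xy}$ with conditional probability $q_{xy}$, and a.s.\ no third point is tied with them. Almost surely, each switch arises in this way from exactly one ordered pair. Summing over the pairs proves the lemma.\hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{t:main}.} Take $\mu=0$. Distinct points of $V$ a.s.\ have distinct images in the plane, so $s$ is a switch exactly when $(\cos s,\sin s)$ is an outer normal to a side of the shadow. The number of switches is therefore $S_2(V)$, also when the shadow is a segment. By Lemma \ref{l:rice},
$$
\E S_2(V)=\sum_{x\in V}\sum_{y\ne x}q_{xy}.
$$
Since $\psi(\Phi(0))=\frac12\log2$, Proposition \ref{p:orthant} gives
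\begin{equation}
\sum_{y\ne x}q_{xy}\le2\,p_x\log_2\frac1{p_x},\qquad x\in V .
\label{cell}
\end{equation}
Summing over $x$ yields $\E S_2(V)\le2H(V)$.

Observe that $q_{xy}>0$ if and only if some linear form attains its maximum over $V$ exactly on $\{x,y\}$, that is, if and only if $[x,y]$ is an edge of $P:=\mathrm{conv}(V)$. If $P$ is a box of dimension $r$, then $p_x=2^{-r}$, and $q_{xy}=2^{1-r}$ for each of the $r$ edges at $x$. So $\E S_2(V)=2r=2H(V)$.

Conversely, suppose that $\E S_2(V)=2H(V)$, and let $r$ be the dimension of $P$. Then (\ref{cell}) is an equality for every $x$. By Proposition \ref{p:orthant}, the edges at each vertex are mutually orthogonal. Hence $P$ is simple: each vertex has exactly $r$ edges, and any two of them lie in a common two-dimensional face. Such a face has only right angles, so it is a rectangle. It follows that the edges at two adjacent vertices are parallel to the same $r$ lines. As the graph of $P$ is connected, these lines are the same for all vertices. Every facet of $P$ is then orthogonal to one of them, and $P$ is a box.\hfill$\Box$

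\bigskip

\noindent{\it Proof of Corollary \ref{c:main}.} We have $H(V)\le\log_2N$, with equality for boxes. The corollary thus follows from Theorem \ref{t:main}.\hfill$\Box$

\bigskip

For the other two theorems, we need to count the points that are almost maximizers. Define
$$
D_x:=\max_{y\ne x}\frac{X(y)-X(x)}{|y-x|},\qquad x\in V .
$$
Fix a total order $\prec$ on $V$ such that $x\prec y$ implies $\mu(x)\le\mu(y)$. Then $b_{xy}\le0$ whenever $x\prec y$.

\begin{lemma}
\label{l:near}
For all $\varepsilon\ge0$, we have $\sum_{x\in V}\P(D_x\le\varepsilon)\le N^{2c_0\varepsilon}$.
\end{lemma}

\noindent{\it Proof.} Since $c_0>1$, we may assume that $\varepsilon\le1$. Let $B_x$ be the event that
$$
X(y)-X(x)<-\varepsilon|y-x|\quad\forall y\succ x,
\qquad
X(y)-X(x)\le\varepsilon|y-x|\quad\forall y\prec x .
$$
If $x\prec y$, then $B_x$ requires $X(x)-X(y)>\varepsilon|y-x|$, whereas $B_y$ requires the opposite inequality. So the events $B_x$ are disjoint, and $\sum_x\P(B_x)\le1$.

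By (\ref{slope}), $\P(D_x\le\varepsilon)$ is the value of $F_x$ at $(b_{xy}+\varepsilon,\,y\ne x)$. The probability $\P(B_x)$ is obtained by lowering the coordinates with $y\succ x$ by $2\varepsilon$. These coordinates satisfy $b_{xy}+\varepsilon\le1$. Lemma \ref{l:shift} therefore gives $\P(D_x\le\varepsilon)\le\P(B_x)^a$, with $a:=\ee^{-2c_0\varepsilon}$. By H\"older's inequality,
$$
\sum_x\P(B_x)^a\le N^{1-a}\le N^{2c_0\varepsilon}.\eqno\Box
$$

\medskip

We use two standard formulas of conic integral geometry; see Amelunxen et al.~\cite{almt} for the first, and McCoy and Tropp~\cite{mccoy-tropp} for the second.

\begin{fact}
\label{f:conic}
Let $A\subset\R^d$ be a polyhedral cone which is not a linear subspace. Its conic intrinsic volumes $v_0(A),\ldots,v_d(A)$ are non-negative and have the following properties. If $\Lambda$ is a uniformly distributed subspace of dimension $k<d$, then
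$$
\P(A\cap\Lambda\ne\{0\})=2\big(v_{d-k+1}(A)+v_{d-k+3}(A)+\cdots\big).
$$
If $\chi_j$ denotes the norm of a standard Gaussian vector in $\R^j$, with $\chi_0:=0$, then for $\varepsilon>0$,
$$
\P(\mathrm{dist}(G,A)\le\varepsilon)=\sum_{j=0}^dv_{d-j}(A)\,\P(\chi_j\le\varepsilon).
$$
\end{fact}

From now on, $L:=1+\log N$. Note that $L\le3\log N$.

\bigskip

\noindent{\it Proof of Theorem \ref{t:k}.} Take $\mu=0$. Adding zero coordinates if necessary, we may assume that $d>k$. Let $\Lambda$ be the span of $G_1,\ldots,G_k$, and let $A_x:=\{z:\la n_{xy},z\ra\le0,\ \forall y\ne x\}$. If the image of $x$ is a vertex of the shadow, then $A_x\cap\Lambda\ne\{0\}$. Moreover, $\mathrm{dist}(G,A_x)\le\varepsilon$ implies $D_x\le\varepsilon$. By Fact \ref{f:conic},
$$
\P(A_x\cap\Lambda\ne\{0\})\le2\sum_{j=0}^{k-1}v_{d-j}(A_x)\le\frac{2\,\P(D_x\le\varepsilon)}{\P(\chi_{k-1}\le\varepsilon)}\,.
$$
Choose $\varepsilon:=1/L$ and sum over $x$. Lemma \ref{l:near} gives
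$$
\E S_k(V)\le\frac{2\,\ee^{2c_0}}{\P(\chi_{k-1}\le1/L)}\,.
$$
The denominator is at least $c_k L^{1-k}$, for some $c_k>0$ depending only on $k$.\hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{t:dyn}.} We begin with (\ref{stab}). Let $\theta:=\arccos(\ee^{-t})$. Since $\cos\theta\le\ee^{-\theta^2/2}$ on $[0,\frac\pi2]$, we have $\theta\le(2t)^{1/2}$. The pair $(G(0),G(t))$ has the law of $(g_0,g_\theta)$, and the maximizer can change only at a switch. We apply Lemma \ref{l:rice}, and use the symmetry of $q_{xy}$ and of $b_{xy}^2$ to keep only the pairs with $x\prec y$:
$$
\P(M_t\ne M_0)\le\frac{2\theta}{(2\pi)^{1/2}}\sum_{x\in V}\sum_{y\succ x}\varphi(b_{xy})\,q_{xy}.
$$
For these pairs, $b_{xy}\le0$. By (\ref{c0}) and (\ref{key}), the double sum is at most $c_0\sum_x\psi(p_x)\le c_0\log N$. This proves (\ref{stab}).

We turn to (\ref{range}). Let $\delta:=L^{-2}$. By stationarity, it is enough to bound $\E[\#\bigcup_{s\le\delta}M_s]$ by a universal constant. We realize the process as
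$$
G(s)=\ee^{-s}\big(G+W_{\ee^{2s}-1}\big),
$$
with a Brownian motion $W$ independent of $G$. Since $\delta\le0.35$, we have $\ee^{\delta}-1\le2\delta$ and $\ee^{2\delta}-1\le3\delta$.

Let $K:=(6\log N)^{1/2}$, and let $\Omega_0$ be the event that $\la n_{xy},G\ra\le K$ for all $x\ne y$. Then $\P(\Omega_0^c)\le N^2\ee^{-K^2/2}=1/N$. So $\Omega_0^c$ contributes at most $1$ to the expectation.

Condition on $G$, and suppose that $\Omega_0$ occurs. Let $x$ be such that $D_x>0$, and let $y$ attain the maximum in the definition of $D_x$. Then $b_{xy}=\la n_{xy},G\ra-D_x\le K$. If $x\in M_s$ for some $s\le\delta$, then $\la n_{xy},G(s)\ra\le b_{xy}$. This means that
$$
\la n_{xy},W_{\ee^{2s}-1}\ra\le(\ee^s-1)\,b_{xy}-D_x\le2\delta K-D_x\le\frac5L-D_x .
$$
The process $\la n_{xy},W\ra$ is a standard linear Brownian motion. It reaches a level $-a<0$ by time $3\delta$ with probability at most $\ee^{-a^2/(6\delta)}$. Hence, for any integer $j\ge6$, on $\Omega_0\cap\{D_x>j/L\}$,
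$$
\P\Big(x\in\bigcup_{s\le\delta}M_s\ \Big|\ G\Big)\le\ee^{-(j-5)^2/6}.
$$
We bound this probability by $1$ when $D_x\le6/L$. Splitting according to the value of $D_x$ and using Lemma \ref{l:near}, we obtain
\begin{eqnarray*}
\E\Big[\#\bigcup_{s\le\delta}M_s\Big]
&\le&1+\sum_{j\ge5}\ee^{-(j-5)^2/6}\sum_{x\in V}\P\Big(D_x\le\frac{j+1}L\Big)\\
&\le&1+\sum_{j\ge5}\ee^{-(j-5)^2/6+2c_0(j+1)} .
\end{eqnarray*}
The last series converges and does not depend on $V$ or $\mu$. Theorem \ref{t:dyn} follows.\hfill$\Box$

\begin{remark}
\label{r:cube}
Let $V=\{0,1\}^d$ and $\mu=0$, so that $d=\log_2N$. The shadow is a zonotope with $d$ generators in general position, and has $2\sum_{j=0}^{k-1}\binom{d-1}{j}$ vertices. The order in Theorem \ref{t:k} is thus attained.

The maximizer at time $t$ is determined by the signs of the coordinates of $G(t)$. With $\theta=\arccos(\ee^{-t})$, which is at least $t^{1/2}$ for $t\le1$, we have
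$$
\P(M_t=M_0)=\Big(1-\frac\theta\pi\Big)^d\le\ee^{-d\,t^{1/2}/\pi},\qquad t\le1 .
$$
So (\ref{stab}) is sharp up to a constant when $t\le d^{-2}$. Next, let $Q$ be the number of pairs $(i,j)\in\{0,\ldots,d^2\}^2$ with $M_{i/d^2}=M_{j/d^2}$. Then $\E Q\le c\,(d^2+1)$, where $c:=\sum_{j\in{\mathbb Z}}\ee^{-|j|^{1/2}/\pi}$. By the Cauchy--Schwarz inequality, the number of distinct maximizers at these times is at least $(d^2+1)^2/Q$. Jensen's inequality gives $\E[\#\bigcup_{s\le1}M_s]\ge d^2/c$, which matches (\ref{range}) at $t=1$.
\end{remark}

\end{document}
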